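\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cp}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent\underline{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Exposing boundary points of pseudoconvex domains without convexifiability or a Stein neighborhood basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent\textsc{Abstract}:
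A boundary point of a smooth bounded pseudoconvex domain in $\Cp^n$ can be exposed by a holomorphic embedding, smooth up to the boundary, exactly when it has a local support function. In $\Cp^2$ every point of finite type, including the Kohn--Nirenberg point, can be exposed by an embedding which is continuous up to the boundary. An example shows that finite type cannot be replaced here by the existence of a peak function.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\Cp^n$, $n\geq2$, be a bounded domain. We ask which points $p\in b\Omega$ can be turned, by an injective holomorphic map, into the only point of contact with a surrounding ball. We treat two classes of domains, each with its own algebra $\A$:
\begin{itemize}
\item[(P)] $\Omega$ is pseudoconvex with $\C^\infty$ boundary, and $\A=\mathcal O(\Omega)\cap\C^\infty(\Ob)$;
\item[(S)] $\Ob$ has a Stein neighborhood basis, and $\A=\mathcal O(\Ob)$.
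\end{itemize}
A \emph{support function} at $p$ is a smooth function $S$ on a neighborhood $U$ of $p$, holomorphic on $\Omega\cap U$ in case (P) and on $U$ in case (S), with $S(p)=0$, $dS(p)\neq0$, and $\re S<0$ on $(\Ob\cap U)\setminus\{p\}$. It has \emph{order $2k$} if $\re S\leq-c|z-p|^{2k}$ on $\Ob\cap U$ for some $c>0$. A map $f\in\A^n$ is an \emph{embedding} if it is injective on $\Ob$ and $df$ is invertible there. We write $z=(z',z_n)$, $e_n=(0,\dots,0,1)$ and $\B^n_k=\{|z_n|^2+|z'|^{2k}<1\}$. Our first result is:

\begin{thm}\label{T:smooth}
Let $\Omega$ satisfy (P) or (S), and let $p\in b\Omega$.
\begin{enumerate}
\item There is an embedding $f\in\A^n$ with $f(p)=e_n$ and $\re f_n<1$ on $\Ob\setminus\{p\}$ if and only if there is a support function at $p$.
\item There is an embedding $f\in\A^n$ with $f(p)=e_n$ and $f(\Ob\setminus\{p\})\subset\B^n_k$ if and only if there is a support function of order $2k$ at $p$.
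\end{enumerate}
\end{thm}

Support functions of order $2k$ exist at locally convexifiable points of type $2k$ \cite{DF99}. At a strongly pseudoconvex $\C^2$ point the Levi polynomial is one of order $2$. So part 2 contains the main theorem of Diederich, Forn\ae ss and Wold \cite{DFW}, which treats these points in case (S). Deng, Forn\ae ss and Wold \cite{DeFW} extended the strongly pseudoconvex case to Stein compacts in complex spaces. Without a Stein neighborhood basis, the only earlier result we know is that of Bracci, Forn\ae ss and Wold \cite{BFW} on strongly pseudoconvex points of worm domains.

\begin{defn}
The point $p$ is \emph{exposable} if there is a continuous injective map $f:\Ob\to\Cp^n$, holomorphic on $\Omega$, such that $f(p)=e_n$ and $f(\Ob\setminus\{p\})$ lies in the unit ball $\B^n$.
\end{defn}

We will see that every point with a support function, of finite order or not, is exposable.

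One motivation comes from the squeezing function $s_\Omega(z)$, the supremum of all $r$ such that $r\B^n\subset f(\Omega)\subset\B^n$ for some injective holomorphic $f$ with $f(z)=0$. By Deng, Guan and Zhang \cite{DGZ}, it tends to $1$ at every strongly convex $\C^2$ boundary point whose real tangent plane meets the closure of the domain only at that point. Theorem \ref{T:smooth} with $k=1$ therefore gives the ``if'' part of the next statement. Earlier proofs of this part need a Stein neighborhood basis (see \cite{NV}) or a worm domain \cite{BFW}. The ``only if'' part is a theorem of Qin \cite{Qin}.

\begin{cor}
Let $\Omega$ satisfy (P). Then $s_\Omega(z)\to1$ as $z\to p\in b\Omega$ if and only if $p$ is strongly pseudoconvex.
\end{cor}

Kohn and Nirenberg \cite{KN} showed that a point of finite type need not have a holomorphic support function. Our main result exposes such points nevertheless.

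\begin{thm}\label{T:finite}
Let $\Omega$ satisfy (P) or (S). Assume that $b\Omega$ is smooth and pseudoconvex near $p$, that $p$ has finite 1-type, and that the Levi form has at most one zero eigenvalue at $p$. Then $p$ is exposable, by a map which is smooth on $\Ob\setminus\{p\}$. In particular, every point of finite type of a smooth bounded pseudoconvex domain in $\Cp^2$ is exposable.
\end{thm}

This strengthens the theorem of Bedford and Forn\ae ss \cite{BF} that points of finite type in $\Cp^2$ are peak points. The local part of the proof also answers the question, recorded in \cite{AGK}, whether the Kohn--Nirenberg domains have bounded realizations.

\begin{cor}\label{C:KN}
If $P$ is a real homogeneous polynomial of degree $m\geq3$ on $\Cp$ which is subharmonic and not harmonic, then $\{\re w+P(z)<0\}$ is biholomorphic to a bounded domain in $\Cp^2$.
\end{cor}

An exposable point is a peak point for $A(\Omega)=\mathcal O(\Omega)\cap\C(\Ob)$. Theorems \ref{T:smooth} and \ref{T:finite} suggest the converse, but the converse is false:

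\begin{thm}\label{T:example}
There is a smooth bounded pseudoconvex domain $\Omega\subset\Cp^2$, strongly pseudoconvex except at one point $p$, such that $p$ is a peak point for $A(\Omega)$ and is not exposable. In fact, for every injective holomorphic $f:\Omega\to\B^2$, the point $f(z)$ stays in a compact subset of $\B^2$ as $z\to p$ along the inner normal.
\end{thm}

The paper is organized as follows. Section 2 constructs coordinates near a point of finite type and proves Corollary \ref{C:KN}. Theorems \ref{T:smooth}, \ref{T:finite} and \ref{T:example} are proved in Sections 3, 4 and 5. Section 6 discusses sharpness and what remains open. The letters $c,C$ denote positive constants which may change from line to line.

\section{Local properties of domains of finite type}

We begin with a standard normal form.

\begin{lem}\label{L:normal}
Let $p$ be as in Theorem \ref{T:finite} and not strongly pseudoconvex. After a polynomial automorphism, $p=0$, and in coordinates $(z,y,w)\in\Cp\times\Cp^{n-2}\times\Cp$ the set $\Ob$ is given near $0$ by
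\[
\re w+P(z)+|y|^2+o(|z|^m+|y|^2+|w|)\leq0,
\]
with $P$ as in Corollary \ref{C:KN}.
\end{lem}

\pf Take a defining function $\re w+\phi(z,y,\im w)$, where $\phi$ vanishes to second order and the Levi form at $0$ is $|y|^2$. Degree by degree, add holomorphic polynomials in $(z,y)$ to $w$ and holomorphic polynomials in $z$ to $y$. This removes from the Taylor series of $\phi(z,y,0)$ all pluriharmonic terms and all terms $\re(az^j\bar y_\alpha)$, up to a degree larger than the type. Then $\phi(z,0,0)$ has a non-harmonic leading term $P$ of finite degree $m\geq3$.

Let $\re\sum y_\alpha Q_\alpha(z,\bar z)$ be the lowest term linear in $y$, with $Q_\alpha$ of degree $l$. Suppose that $l\leq m/2$. Dilating with weights $(1,l,2l)$, we find from pseudoconvexity that $|y|^2+\re\sum y_\alpha Q_\alpha$, plus $P$ if $2l=m$, is plurisubharmonic. Its Laplacian in $z$ is nonnegative for all $y$, so the $Q_\alpha$ are harmonic. But such terms were removed. Hence $l>m/2$ (or there is no such term), which gives the expansion. Dilation with weights $(1,m/2,m)$ shows that $P$ is subharmonic. \epf

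The next lemma uses the Riemann surface of sectors introduced in \cite{BF}. We uniformize this surface and find a holomorphic section which passes through all the sectors.

\begin{lem}\label{L:sector}
Let $P$ be as in Corollary \ref{C:KN}. There are functions $Z,W$, holomorphic near the closed unit disc $\overline\D$, with $W(0)\neq0$, and continuous functions $-\pi/m\leq a\leq0\leq b\leq\pi/m$ on $\overline\D$, such that the following holds. Put
\[
\Pi(x,\eta)=(Z(x)\eta,\,W(x)\eta^m),\qquad
\Sigma=\{(x,\eta)\in\overline\D\times\Cp^*: a(x)\leq\arg\eta\leq b(x)\}.
\]
Then $\Pi$ is injective on a neighborhood of $\Sigma$ invariant under $(x,\eta)\mapsto(x,t\eta)$, $t>0$, and $\Pi(\Sigma)\supset\{\re w+P(z)\leq0\}\setminus\{0\}$.
\end{lem}

\pf \emph{The sectors.} Put $P_0(\theta)=P(e^{i\theta})$. The function $P_0''+m^2P_0$ is nonnegative and has finitely many zeros modulo $2\pi$. Choose a smooth $2\pi$-periodic $g>0$ with $g''+m^2g<0$ at these zeros. For small $\eps>0$, the function $\kappa(\psi)=(P_0-\eps g)(-\psi/m)$ satisfies $\kappa+\kappa''>0$. Put $\tau_0=\eps\min g$ and
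\[
D(\zeta,\psi)=\re(\zeta e^{-i\psi})-\kappa(\psi),\qquad\text{so that}\qquad D+D_{\psi\psi}=-(\kappa+\kappa'')<0.
\]
For $z=|z|e^{-i\psi/m}\neq0$ and $\zeta=-w/z^m$ we have
\begin{equation}\label{E:bump}
\re w+P(z)\geq|z|^m(\tau_0-D(\zeta,\psi)).
\end{equation}
Let $\tilde R=\{(\zeta,\varphi)\in\Cp\times\R: D(\zeta,\varphi)>0,\ D_\psi(\zeta,\varphi)=0\}$. With $\tau=D(\zeta,\varphi)$, these conditions read
\[
\zeta=e^{i\varphi}(\tau+\kappa(\varphi)+i\kappa'(\varphi)),\qquad\tau>0,
\]
so $(\varphi,\tau)$ identifies $\tilde R$ with $\R\times(0,\infty)$. Since $D_{\psi\psi}<0$ on $\tilde R$, the projection $\zeta$ is a local diffeomorphism and makes $\tilde R$ a Riemann surface. For $(\zeta,\varphi)\in\tilde R$,
\[
D(\zeta,\varphi+s)=\tau\cos s-\int_0^s\sin(s-t)\,(\kappa+\kappa'')(\varphi+t)\,dt .
\]
Hence the component $(\varphi_-,\varphi_+)$ of $\{D(\zeta,\cdot)>0\}$ containing $\varphi$ satisfies $|\varphi_\pm-\varphi|<\pi/2$, and $\varphi_\pm-\varphi\to\pm\pi/2$ uniformly as $\tau\to\infty$. On $[\varphi_-,\varphi_+]$ the function $D(\zeta,\cdot)$ is strictly concave, so $\varphi$ is its only critical point there and $\varphi_\pm$ are simple zeros. Thus $\varphi_\pm$ are smooth on $\tilde R$, and different points of $\tilde R$ over the same $\zeta$ have disjoint intervals $[\varphi_-,\varphi_+]$.

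\emph{The section.} Differentiating $D(\zeta,\varphi_\pm)=0$ gives $\partial_\zeta\varphi_\pm=-e^{-i\varphi_\pm}/(2D_\psi)$. So $D_{\zeta\psi}\,\partial_{\bar\zeta}\varphi_\pm$ is purely imaginary, and a second differentiation gives
\[
D_\psi\,\partial_\zeta\partial_{\bar\zeta}\varphi_\pm=-D_{\psi\psi}\,|\partial_\zeta\varphi_\pm|^2>0 .
\]
Therefore $\varphi_-$ is subharmonic and $\varphi_+$ is superharmonic. By Perron's method, the supremum $\nu$ of all subharmonic minorants of $\varphi_+$ is harmonic, and $\varphi_-\leq\nu\leq\varphi_+$. The automorphism $T(\zeta,\varphi)=(\zeta,\varphi+2\pi m)$ adds $2\pi m$ to $\varphi_\pm$, and hence also to $\nu$.

\emph{The coordinates.} On the annulus $\tilde R/T$ the function $\xi=e^{-i\varphi/m}(\tau+\kappa+i\kappa')^{-1/m}$ is defined for large $\tau$. It is holomorphic because $\xi^{-m}=\zeta$. It tends to $0$ as $\tau\to\infty$ and winds once around $0$. So this end is a puncture, with local coordinate $\xi$. Filling it in gives a simply connected open Riemann surface $R$. We identify $R$ with $\{|x|<r\}$, $1<r\leq\infty$, so that the puncture is $0$ and the compact set $\{\tau\geq\tau_0\}\cup\{0\}$ lies in $\overline\D$.

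The harmonic function $-\nu/m-\arg x$ is single-valued on $R\setminus\{0\}$ and bounded near $0$. So it equals $\im H$ for some $H\in\mathcal O(R)$. Define
\[
Z=xe^H,\qquad W=-\zeta Z^m,\qquad a=\frac{\nu-\varphi_+}{m},\qquad b=\frac{\nu-\varphi_-}{m}.
\]
Then $\arg Z=-\nu/m$, and $W=-(Z/\xi)^m$ is holomorphic and nonzero at $0$. As $x\to0$, the function $\nu-\varphi$ has a limit $\theta_0$, and $\arg(-W(0))=-\theta_0$. Hence $a,b$ extend continuously to $0$, with $[ma(0),mb(0)]=[\theta_0-\pi/2,\theta_0+\pi/2]$. So $\Pi$ maps $\Sigma\cap\{x=0\}$ bijectively onto $\{z=0,\ \re w\leq0,\ w\neq0\}$.

Now let $(x,\eta)\in\Sigma$ with $x\neq0$, put $(z,w)=\Pi(x,\eta)$, and lift $x$ to $(\zeta,\varphi)\in\tilde R$. Then $\zeta=-w/z^m$ and $z=|z|e^{-i\psi/m}$, where $\psi=\nu-m\arg\eta\in[\varphi_-,\varphi_+]$. Since the intervals are disjoint, $(z,w)$ determines $x$, and then $\eta$. Conversely, suppose $z\neq0$ and $\re w+P(z)\leq0$. Then $D(\zeta,\psi)\geq\tau_0$ by \eqref{E:bump}. The function $D(\zeta,\cdot)$ is periodic, and strictly concave where it is positive. So $\psi$ lies in one of our intervals, with $\tau\geq\tau_0$, and $(z,w)\in\Pi(\Sigma)$.

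Finally, $\Pi$ is locally biholomorphic for $\eta\neq0$. For $x\neq0$ this holds because $\zeta$ is a local coordinate, and at $x=0$ the Jacobian is $mZ'(0)W(0)\eta^m$. Moreover $\Pi$ takes $(x,\eta)\mapsto(x,t\eta)$ to $(z,w)\mapsto(tz,t^mw)$. The induced map of orbit spaces is a local homeomorphism which is injective on the compact set $\Sigma/\R_+$, and hence on a neighborhood of it. \epf

Since $\re\eta>0$ on $\Sigma$, the map $(x,1/(1+\eta))\circ\Pi^{-1}$ is bounded, holomorphic and injective on $\{\re w+P<0\}$. This proves Corollary \ref{C:KN}.

\section{The proof of Theorem \ref{T:smooth}}

The proof rests on two lemmas about compact sets. The first follows \cite[Lemma 3.1]{DFW}. It uses the fact that every smooth embedding $[0,1]\to\Cp^n$, $n\geq2$, is a $\C^1$ limit of arcs $t\mapsto\Psi(te_n)$ with $\Psi\in\operatorname{Aut}\Cp^n$ \cite{FR,FL}.

\begin{lem}\label{L:ray}
Let $K\subset\Cp^n$ be compact with connected complement, let $0\in K$, and assume that $\re z_n\leq o(|z|)$ as $z\to0$ in $K$. Then there is $\Psi\in\operatorname{Aut}\Cp^n$ with $\Psi(0)=0$, $d\Psi(0)e_n=e_n$, and $\Psi(te_n)\notin K$ for all $t>0$.
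\end{lem}

\pf Near $0$ the set $K$ misses an open cone around $e_n$. Let $B\supset K$ be a closed ball. Choose a smooth arc which starts as $te_n$, meets $K$ only at $0$, and ends outside $B$. Approximate it as above and correct by an affine map close to the identity. We get an automorphism $\Psi_1$ with $\Psi_1(0)=0$ and $d\Psi_1(0)e_n=e_n$, such that $K_1=\Psi_1^{-1}(K)$ misses $(0,1]e_n$ and $L=\Psi_1^{-1}(B)$ misses $e_n$.

Fix $R>\max_L|z|$. The slice $L\cap\{z_n=1\}$ is polynomially convex, so its complement in $\{z_n=1\}$ contains a path from $e_n$ to a point with $|z'|>R$. Running through this path quickly and then stopping, we obtain a smooth $\beta:[0,\infty)\to\Cp^{n-1}$ which vanishes on $[0,1]$ and satisfies $(\beta(t),t)\notin K_1$ for $t>0$. Approximate $\beta$ in $\C^1[0,R]$ by a polynomial map $Q$ with $Q(0)=Q'(0)=0$, and put $\Psi(z)=\Psi_1(z'+Q(z_n),z_n)$. \epf

As in \cite{FW,DFW}, we next pull the point out along a thin finger. We do this by a formula in a peak function, so that no splitting lemma is needed. Perturbations of one coordinate by means of a peak function were used in \cite[Section 2]{DeFW} to obtain local convexity. Below, $\Delta$ denotes the difference of the values at two points.

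\begin{lem}\label{L:finger}
Let $K\subset\Cp^n$ be compact with connected complement, and let $p\in K$. Let $h:K\to\Cp$ be Lipschitz, with $h(p)=0$ and $\re h<0$ on $K\setminus\{p\}$. Assume that there is a complex linear form $\ell\neq0$ such that
\begin{equation}\label{E:strict}
h(a)-h(b)=\ell(a-b)+o(|a-b|)\qquad\text{as }a,b\to p\text{ in }K.
\end{equation}
Then there are $\delta>0$ and a holomorphic map $\Phi:\Cp^n\times\{\re\zeta<\delta\}\to\Cp^n$ such that $f(z)=\Phi(z,h(z))$ satisfies on $K$
\[
f(p)=0,\qquad|\Delta f|\geq c|\Delta z|,\qquad\re f_n\leq\re h-c|f_n|^2 .
\]
\end{lem}

\pf We may take $p=0$ and $\ell=z_n$. Pull back by the map of Lemma \ref{L:ray}, and then make a linear change fixing $e_n$ to restore $\ell=z_n$. Now the ray $\Gamma=[0,\infty)e_n$ meets $K$ only at $0$. For $0<\delta\leq\eps\leq1$ put
\[
E=z_n-h,\qquad A=\delta-h,\qquad g=-\eps\log A,\qquad\vartheta=(h/A)^2,
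\]
\[
f=(z',\ h+g+\vartheta E)=z+\big(g-(1-\vartheta)E\big)e_n .
\]
We will show that $f-f(0)$ has the required properties. Since $\re h\leq0$, we have $|\vartheta|\leq1$ and $|1-\vartheta|\leq2\delta/|A|$. We choose $\eps$ first and $\delta$ afterwards. As $E(0)=0$ and $h$ vanishes only at $0$, for small $\delta$ we have
\begin{equation}\label{E:small}
\delta|E|/|A|\leq\eps/4\qquad\text{on }K.
\end{equation}

\emph{Injectivity near $0$.} Fix an open ball $B$ about $0$ such that $|\Delta E|\leq|\Delta z|/6$ on $K\cap B$. Take two points of $K\cap B$, numbered so that $|A_1|\geq|A_2|$. Then
\[
\Delta g=\eps\,\Delta h\int_0^1\frac{dt}{tA_1+(1-t)A_2},
\]
and the integral has positive real part. Hence $|\Delta h+\Delta g|\geq\max(|\Delta h|,|\Delta g|)$. The mean value inequality for the exponential function gives $|\Delta h|\leq|A_1||\Delta g|/\eps$. By \eqref{E:small},
\[
|\Delta(\vartheta E)|\leq|\Delta E|+|E_2|\frac{2\delta|\Delta h|}{|A_1||A_2|}\leq|\Delta E|+\frac12|\Delta g| .
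\]
So $|\Delta f_n|\geq\frac12|\Delta h|-|\Delta E|\geq\frac12|\Delta z_n|-\frac14|\Delta z|$, and $|\Delta f'|+|\Delta f_n|\geq\frac14|\Delta z|$.

\emph{Global injectivity.} Choose a ball $B'\Subset B$ about $0$ such that $B'+\Gamma$ has distance $d>0$ from $K\setminus B$. We have $|\im g|\leq\pi\eps/2$, $\re g\geq-C\eps$ and $|(1-\vartheta)E|\leq\eps/2$. So $f(K\cap B')$ lies within $C\eps$ of $B'+\Gamma$. On $K\setminus B'$ the function $|h|$ is bounded below, so there the sup norm and the Lipschitz constant of $f-\id$ are at most $C\eps$. Here $C$ is independent of $\eps$ and $\delta$. For small $\eps$ we get $|\Delta f|\geq\frac12|\Delta z|$ on $K\setminus B'$, while $f(K\cap B')$ and $f(K\setminus B)$ are at least $d/2$ apart. This covers all pairs of points.

\emph{The last inequality.} Put $s=|h|^2/\delta^2$. Then $|A/\delta|^2\geq1+s$, so $|\vartheta|\leq s/(1+s)\leq\log(1+s)$. Thus $|\vartheta E|\leq\frac\eps4\log(1+s)$ where $|E|\leq\eps/4$. Where $|E|\geq\eps/4$, the function $|h|$ is bounded below, and the same inequality holds once $\delta$ is small. Since $f_n-f_n(0)=h+\vartheta E-\eps\log(A/\delta)$, we obtain
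\[
\re(f_n-f_n(0))\leq\re h-\frac\eps4\log(1+s)\leq\re h-c|h|^2 .
\]
For fixed $\eps,\delta$ we also have $|f_n-f_n(0)|\leq C|h|$, and the lemma follows. \epf

With $f$ as in the lemma, $f_n$ vanishes only at $p$. So for $t>0$ the map
\begin{equation}\label{E:ball}
\tilde f=e_n+t\,(f_nf',\,f_n)
\end{equation}
is injective on $K$. For small $t$ we have $|\tilde f|^2=1+2t\re f_n+t^2|f_n|^2(1+|f'|^2)<1$ on $K\setminus\{p\}$.

We need two facts about domains satisfying (P) or (S).
\begin{itemize}
\item[(a)] $\Cp^n\setminus\Ob$ is connected. Otherwise the complement of $\Omega$ in case (P), or of a small Stein neighborhood of $\Ob$ in case (S), would have a nonempty compact and relatively open part. Hartogs' extension theorem excludes this.
\item[(b)] If $\alpha$ is a $\db$-closed $(0,1)$-form, smooth on $\Ob$ in case (P) and on a neighborhood $V$ of $\Ob$ in case (S), then there is $u\in\C^\infty(\Cp^n)$ with $\db u=\alpha$ on $\Ob$, respectively near $\Ob$. In case (P) this is Kohn's theorem \cite{Kohn}. By the open mapping theorem for Fr\'echet spaces, a sequence of forms tending to $0$ in $\C^\infty$ (with $V$ fixed) has solutions tending to $0$ in $\C^\infty$.
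\end{itemize}

\noindent\underline{Proof of Theorem \ref{T:smooth}:} If $f$ is given, then $S=f_n-1$ is a support function. In part 2 it satisfies $2\re S\leq-|S|^2-|f'|^{2k}\leq-c|z-p|^{2k}$ near $p$.

Conversely, let $S$ be given. We globalize it by the method of Hakim--Sibony and Pflug (see \cite[Theorem 2.3]{Noell}). Let $\chi\geq0$ be a cutoff function supported in $U$ and equal to $1$ near $p$. Solve $\db v=-\db\chi/S$ by (b), and subtract a constant so that $\re v\leq-1$ on $\Ob$. Put
\begin{equation}\label{E:h}
h=(\chi/S+v)^{-1},\qquad\text{so that}\qquad h=\frac{S}{1+Sv}\ \text{ near }p.
\end{equation}
Then $h\in\A$, $dh(p)=dS(p)$, and $\re h<0$ on $\Ob\setminus\{p\}$. Near $p$ we have $\re h\leq|h|^2\re(1/S)\leq\frac12\re S$ on $\Ob$.

By (a), Lemma \ref{L:finger} applies to $K=\Ob$. It gives an embedding $f\in\A^n$, and $e_n+f$ proves part 1. Also, \eqref{E:ball} shows that $p$ is exposable. If $S$ has order $2k$, then $\re h\leq-c|z-p|^{2k}$ on $\Ob$, and so $\re f_n\leq-c(|f_n|^2+|f'|^{2k})$. Then $e_n+tf$ proves part 2 for small $t>0$. \epf

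\section{Narrowing the sectors: Proof of Theorem \ref{T:finite}}

By Section 3 we may assume that $p$ is not strongly pseudoconvex, and we use the coordinates $q=(z,y,w)$ of Lemma \ref{L:normal}. We will construct a homeomorphism $F$ of $\Ob$ onto a compact set, holomorphic on $\Omega$, such that Lemma \ref{L:finger} applies to $F(\Ob)$.

\medskip
\emph{The local map.} Take $\Pi$ and $\Sigma$ from Lemma \ref{L:sector}. Let $\Sigma_s$ be the set of $(x,\eta)$, $\eta\neq0$, such that $|x-x_0|\leq s$ and $|\arg\eta-\arg\eta_0|\leq s$ for some $(x_0,\eta_0)\in\Sigma$. Fix $0<s<1/m$ so small that $\Pi$ is injective near $\Sigma_{2s}$ and $\re\eta>0$ on $\Sigma_{2s}$. Because $a\leq0\leq b$, the set $\Sigma_s$ contains $\{|x|\leq1+s,\ |\arg\eta|\leq s\}$, and a point stays in $\Sigma_s$ when $\arg\eta$ is moved towards $0$.

By homogeneity, $\Pi(\Sigma_s)$ contains $\{\re w+P\leq\eps(|z|^m+|w|)\}\setminus\{0\}$ for some $\eps>0$. So by Lemma \ref{L:normal} there is a ball $U$ about $0$ such that every $q\neq0$ in $\Ob\cap U$ satisfies
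\[
(z,w)=\Pi(x,\eta)\ \text{ with }(x,\eta)\in\Sigma_s,\qquad|y|^2\leq C(|z|^m+|w|).
\]
In particular $c|\eta|^m\leq|q|\leq C|\eta|$. Put $\lambda=s/\pi$, and for $0<t\leq1$ define
\[
\gamma_t(x,\eta)=(X,\sigma)=\Big(\frac{x\eta}{\eta+\beta t},\ \eta+t^{1-\lambda}\eta^\lambda\Big).
\]
We claim that $\gamma_t(\Sigma_s)\subset\Sigma_{2s}$ if the constant $\beta>0$ is small. By scaling $\eta$ we may assume that $t=1$. Since $\arg\sigma$ lies between $\lambda\arg\eta$ and $\arg\eta$, we have $(x,\sigma)\in\Sigma_s$. There is $r>0$ such that $|\arg\sigma|\leq s$ for $|\eta|\leq r$, and for these $\eta$ the claim follows from $|X|\leq|x|$. For $|\eta|\geq r$ we have $|X-x|\leq2\beta/r$, which is at most $s$ for small $\beta$.

Let $G_t$ act as $\Pi\circ\gamma_t\circ\Pi^{-1}$ on $(z,w)$ and as the identity on $y$, and put $G_t(0)=0$. This map is continuous on $\Ob\cap U$ and holomorphic near each of its points other than $0$. We have $|\sigma-\eta|\leq Ct^{1-\lambda}$ and $|\eta||X-x|\leq Ct$. Hence $G_t\to\id$ as $t\to0$, uniformly on $\Ob\cap U$, and also on a fixed neighborhood of each compact subset of $(\Ob\cap U)\setminus\{0\}$.

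Next we show that, with $c$ independent of $t$,
\begin{equation}\label{E:lower}
d:=|G_t(q_1)-G_t(q_2)|\geq c\max(|q_1|,|q_2|)^m\,|q_1-q_2|,\qquad q_1,q_2\in\Ob\cap U.
\end{equation}
By continuity we may assume that $|\eta_1|\geq|\eta_2|>0$. On the right half-plane $\re(d\sigma/d\eta)\geq1$. So $|\Delta\sigma|\geq|\Delta\eta|$, and $\mu:=\max(|\sigma_1|,|\sigma_2|)$ satisfies $|\eta_1|\leq\mu\leq C$. For any two points of $\Sigma_{2s}$ with $\mu\leq C$ we have
\[
|\Delta X|+|\Delta\sigma|/\mu\leq C\mu^{-m}|\Delta\Pi| .
\]
Indeed, scaling reduces this to $\mu=1$. Then the left side is bounded, and $\Pi^{-1}$ is holomorphic near the compact set $\Pi(\Sigma_{2s}\cap\{|\sigma|=1\})$. It follows that
\[
|\Delta X|\leq Cd\,|\eta_1|^{-m},\qquad|\Delta\eta|\leq Cd\,|\eta_1|^{1-m}.
\]
If $|\eta_2|\leq|\eta_1|/2$, the second inequality gives $d\geq c|\eta_1|^m$. Otherwise $x=X(1+\beta t/\eta)$ gives $|\Delta x|\leq Cd\,|\eta_1|^{-m-1}$, and so
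\[
|\Delta q|\leq C(|\eta_1||\Delta x|+|\Delta\eta|)+|\Delta y|\leq Cd\,|\eta_1|^{-m}.
\]
In both cases \eqref{E:lower} follows, because $|q_j|\leq C|\eta_1|$.

\medskip
\emph{Globalization.} Let $U_1\Subset U_0\Subset U$ be balls about $0$, and let $\chi$ be a cutoff function supported in $U$ and equal to $1$ on $U_0$. The forms $\alpha_t=(G_t-\id)\db\chi$ are $\db$-closed on a fixed neighborhood of $\Ob$ and tend to $0$ in $\C^\infty$. Along a sequence $t\to0$, (b) gives solutions $u_t\to0$ of $\db u_t=\alpha_t$. The Taylor polynomial of $u_t$ of degree $m$ at $0$ is holomorphic and tends to $0$. After subtracting it we have
\[
|u_t(q_1)-u_t(q_2)|\leq\eps_t\max(|q_1|,|q_2|)^m|q_1-q_2|\quad\text{on }U,\qquad\eps_t\to0 .
\]
The map $F=\id+\chi(G_t-\id)-u_t$ is continuous on $\Ob$, smooth away from $0$, and holomorphic on $\Omega$ (near $\Ob\setminus\{0\}$ in case (S)). For small $t$ it satisfies \eqref{E:lower} on $\Ob\cap U_0$, with a smaller $c$. As $t\to0$ it tends to the identity, uniformly on $\Ob$ and in the Lipschitz norm on $\Ob\setminus U_1$.

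So we can fix $t$ such that $F$ is injective on $\Ob$ and $F^{-1}$ is locally Lipschitz on $K\setminus\{0\}$, where $K=F(\Ob)$. The complement of $K$ is connected, by (a) and Alexander duality.

\medskip
\emph{Exposing.} Put $\ell(q)=-w/W(0)$ and $S=\ell\circ F$. As $q\to0$ in $\Ob$, we have $X\to0$, $\sigma=t^{1-\lambda}\eta^\lambda(1+o(1))$ and $u_t=O(|\eta|^{m+1})$. Therefore
\[
S=-t^{m(1-\lambda)}\eta^{m\lambda}(1+o(1)),\qquad|\arg\eta^{m\lambda}|\leq ms/2<1/2 .
\]
Thus $\re S<0$ on $\Ob\setminus\{0\}$ near $0$. Define $h$ by \eqref{E:h}, with a cutoff function of small support. Before normalizing $\re v\leq-1$, subtract from $v$ its holomorphic Taylor polynomial of degree $m$ at $0$. Then \eqref{E:lower} for $F$ shows that $\tilde v=v\circ F^{-1}$ is Lipschitz on $K$ near $0$. There we have
\[
h\circ F^{-1}=\ell-\frac{\ell^2\tilde v}{1+\ell\tilde v},
\]
so $h\circ F^{-1}$ satisfies \eqref{E:strict}. It is locally Lipschitz on the compact set $K$, hence Lipschitz, and its real part is negative away from $0$.

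Lemma \ref{L:finger} now applies to $K$. The map $f\circ F=\Phi(F,h)$ is continuous and injective on $\Ob$, smooth away from $0$, and holomorphic on $\Omega$. With $\tilde f$ as in \eqref{E:ball}, the map $\tilde f\circ F$ exposes $p$. \epf

\section{A peak point which cannot be exposed: Proof of Theorem \ref{T:example}}

Call a holomorphic function $g$ on an open subset of $\Cp^2$ a \emph{coordinate} if $(g,g^*)$ is injective for some holomorphic $g^*$. The level curves of a coordinate are planar. We will construct a domain on which a bounded function can vary appreciably along the normal only if it has level curves of positive genus. The model is
\[
X=\{(\zeta,\omega)\in\Cp^2:|(1-\zeta^2)e^\omega|<1\}.
\]

\begin{lem}\label{L:genus}
For every $T>1$ there is an open set $Y_T\Subset X$ containing $\{0\}\times[-T,-1/T]$ such that every coordinate $g:Y_T\to\D$ satisfies
\[
\int_{1/T}^T\tau^2|\partial_\omega^3g(0,-\tau)|\,d\tau\leq1/T .
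\]
\end{lem}

\pf Otherwise Montel's theorem gives coordinates $g_\nu$, on sets exhausting $X$, which converge to a bounded function $g$ with $g(0,\cdot)$ nonconstant. For $0<|a|<1$, the curve $V_a=\{(1-\zeta^2)e^\omega=a\}$ is the double cover $\zeta^2=1-ae^{-\omega}$ of the $\omega$-plane, with infinitely many simple branch points. We use Myrberg's classical argument. On $V_a$ the function $(g(\zeta,\omega)-g(-\zeta,\omega))^2$ is a bounded entire function of $\omega$ which vanishes at the branch points, so it is zero. Then $g|_{V_a}$ is itself a bounded entire function of $\omega$. So it is constant, equal to $G(a)=g(0,\log a)$.

Choose $a$ with $G'(a)\neq0$. Let $M$ be the part of $V_a$ over a closed disc which contains exactly three branch points, all in its interior. Then $M$ is a torus with one hole. For $q\in M$ and small $s$ we have $g(q+(0,s))=G(ae^s)$. By Rouch\'e's theorem, for large $\nu$ the equation $g_\nu(q+(0,s))=G(a)$ has a unique small solution $s(q)$, continuous in $q$. The map $q\mapsto q+(0,s(q))$ is injective, because $(1-\zeta^2)e^\omega$ takes the value $ae^{s(q)}$ at the image point. Composing it with $g_\nu^*$ gives a continuous injection of $M$ into $\Cp$, which is impossible. \epf

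\emph{The domain.} Constructions of smooth counterexamples by inserting bad models at rapidly decreasing scales go back to Sibony \cite{Sib}; see also \cite{Yu}, and \cite{Ed} for a recent use of smoothed logarithmic poles. Put $r_0=1$ and, for $j\geq1$,
\[
L_j=3+\lceil\log j\rceil,\qquad K_j=\lceil\sqrt j\,\rceil,\qquad r_j=(L_1\cdots L_j)^{-1},\qquad\lambda_j=K_1\cdots K_j .
\]
Let $J=\{j_1<j_2<\cdots\}$ be a set of integers $\geq2$, no two of them consecutive, to be chosen below. Put
\[
N_j=\begin{cases}2,&j\in J,\\L_j,&j\notin J,\end{cases}\qquad
D_j=\begin{cases}K_j,&j-1\in J,\\j,&j-1\notin J,\end{cases}\qquad
Q_j(z)=1-(z/r_j)^{N_j}.
\]
Fix a smooth subharmonic function $\psi$ on $\Cp$ with $\psi(\zeta)=\log|\zeta|$ for $|\zeta|\geq1$ and $\max(\log|\zeta|,-1)\leq\psi\leq0$ on $\D$. Let $P_j=\lambda_j^{-1}(\psi(e^{D_j}Q_j)-D_j)$. Then $P_j$ vanishes to second order at $0$, and
\begin{equation}\label{E:Pj}
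\max(\log|Q_j|,-D_j-1)\leq\lambda_jP_j\leq\max(\log|Q_j|,-D_j).
\end{equation}
The derivatives of $P_j$ of order $l\geq1$ are bounded by $C_l\lambda_j^{-1}(L_je^j/r_j)^l$. This follows from the chain rule, applied separately where $|z/r_j|^{N_j}\leq2$ and where $|z/r_j|^{N_j}\geq2$. Now $\log\lambda_j\geq\frac12\log j!$, whereas $\log(L_je^j/r_j)=O(j\log\log j)$. So $P=\sum P_j$ is smooth and subharmonic, and it is bounded below by \eqref{E:Pj}. Put
\[
\rho=\re w+P(z)+A\chi,\qquad\chi=(|z|^2+|w|^2)\,e^{-1/(|z|^2+|w|^2)},
\]
where $A\in[1,2]$ is a regular value of $-(\re w+P)/\chi$ on $\Cp^2\setminus\{0\}$. Then $\{\rho<0\}$ is bounded, $d\rho\neq0$ on $\{\rho=0\}$, and $\rho$ is plurisubharmonic, strictly so away from $0$. Let $p=0$, and let $\Omega$ be the component of $\{\rho<0\}$ which has $p$ in its boundary.

\medskip
\emph{The origin is a peak point.} For $j\in J$ consider the entire function $F_j=e^{\lambda_jw}\prod_{i\leq j}Q_i^{\lambda_j/\lambda_i}$, which has $F_j(0)=1$. By \eqref{E:Pj}, on $\Ob$ we have
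\[
\log|F_j|\leq\lambda_j\Big(\re w+\sum_{i\leq j}P_i\Big)\leq\sum_{i>j}\frac{\lambda_j}{\lambda_i}(D_i+1)-\lambda_j\chi\leq6-\lambda_j\chi .
\]
Here we used $D_{j+1}=K_{j+1}$, and $D_i+1\leq2K_{i-1}K_i$ for $i\geq j+2$. Bishop's criterion \cite[Section II.11]{Gam} says that $p$ is a peak point for $A(\Omega)$ if, for some fixed $M$ and every neighborhood $V$ of $p$, there is $F\in A(\Omega)$ with $F(p)=1$, $|F|\leq M$, and $|F|\leq1/2$ off $V$. The functions $F_j$ satisfy this.

\medskip
\emph{Rescaling.} On $|z|\leq r_{j-1}/2$ we have $|Q_i-1|\leq1/4$ for $i<j$. So there $\sum_{i<j}P_i=\re H_j$, where $H_j=\sum_{i<j}\lambda_i^{-1}\log Q_i$ and $|H_j|\leq C|z|$. The injective map
\[
\Theta_j(\zeta,\omega)=\big(r_j\zeta,\ \omega/\lambda_j-H_j(r_j\zeta)\big),\qquad|\zeta|\leq L_j/2,\quad|\omega|\leq j^2,
\]
has its image within $Cr_{j-1}$ of $0$. On this image $\lambda_j\chi\to0$. By \eqref{E:Pj} and $\lambda_i/\lambda_j\geq2^{i-j-1}\sqrt i$, we also have there
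\[
\lambda_j\sum_{i>j}P_i\leq\sum_{i>j}\frac{\lambda_j}{\lambda_i}\Big(1+L_i\log\frac{r_{j-1}}{r_i}\Big)\leq C\sup_{i>j}\frac{L_i^2}{\sqrt i}.
\]
Hence, with numbers $\eps_j\to0$ which do not depend on $J$ or $A$,
\begin{equation}\label{E:model}
\lambda_j\,\rho\circ\Theta_j\leq\re\omega+\max(\log|1-\zeta^{N_j}|,-D_j)+\eps_j .
\end{equation}
For $j\in J$ we have $N_j=2$ and $D_j=j$. So we can now choose the $j_k$ so large that
\begin{equation}\label{E:choice}
L_{j_k}\geq2^k\qquad\text{and}\qquad\Theta_{j_k}(Y_{2^k})\subset\{\rho<0\}.
\end{equation}
From here on $j$ is large. In particular $\eps_j<1/2$, and $\Omega$ agrees with $\{\rho<0\}$ on the image of $\Theta_j$.

\begin{lem}\label{L:normalest}
Let $g:\Omega\to\D$ be holomorphic and put $u(t)=g(0,-t)$. If $\tau=\lambda_jt\in[5,j]$ and $l=1,2,3$, then, with an absolute constant $C$,
\[
t^l|u^{(l)}(t)|\leq C\big((\tau/D_j)^l+e^{-\tau/2}+(L_j/2)^{-N_j}\big).
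\]
\end{lem}

\pf Write $N=N_j$ and $\tilde g=g\circ\Theta_j$, so that $u(t)=\tilde g(0,-\lambda_jt)$. Let $v(\omega)$ be the mean of $\tilde g(\zeta,\omega)$ over the $N$-th roots of unity $\zeta$. By \eqref{E:model}, $v$ is holomorphic and bounded by $1$ on $|\omega+\tau|\leq D_j/2$. So $|v^{(l)}(-\tau)|\leq CD_j^{-l}$.

Define $R$ by $R^N=\min((L_j/2)^N,e^{\tau/2}/4)\geq2$. By \eqref{E:model} again, $\tilde g$ is defined for $|\zeta|\leq R$, $|\omega+\tau|\leq\tau/2$. The mean retains only those Taylor coefficients in $\zeta$ whose index is divisible by $N$. Hence $|v(\omega)-\tilde g(0,\omega)|\leq2R^{-N}$ for these $\omega$. Cauchy's estimate for this difference completes the proof. \epf

\emph{The origin is not exposable.} Let $g:\Omega\to\D$ be a coordinate, and put $I(s,t)=\int_s^tx^2|u'''(x)|\,dx$. For $5\leq\tau_1\leq\tau_2\leq j$, Lemma \ref{L:normalest} gives
\begin{equation}\label{E:int}
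I(\tau_1/\lambda_j,\tau_2/\lambda_j)\leq C\big((\tau_2/D_j)^3+e^{-\tau_1/2}+(L_j/2)^{-N_j}\log j\big).
\end{equation}
Put $t_j=4L_j/\lambda_j$, so that $\lambda_jt_{j-1}=4L_{j-1}K_j\leq j$. If neither $j$ nor $j-1$ is in $J$, then \eqref{E:int} gives $I(t_j,t_{j-1})\leq Cj^{-5/4}$.

If $j=j_k$, put $T=2^k$ and divide $[t_{j+1},t_{j-1}]$ at the points $1/(T\lambda_j)$ and $T/\lambda_j$. To the first piece we apply \eqref{E:int} with index $j+1$ and $\tau_2=D_{j+1}/T$. To the second we apply Lemma \ref{L:genus}, with the coordinate $g\circ\Theta_j$. To the third we apply \eqref{E:int} with index $j$ and $\tau_1=T$. By \eqref{E:choice},
\[
I(t_{j+1},t_{j-1})\leq C\big(j^{-5/4}+T^{-3}+T^{-1}+e^{-T/2}+L_j^{-1}\big)\leq C(j^{-5/4}+2^{-k}).
\]
These bounds are summable, so $I(0,t_j)\to0$ uniformly in $g$. By Lemma \ref{L:normalest}, $t_j|u'(t_j)|$ and $t_j^2|u''(t_j)|$ also tend to $0$ uniformly in $g$. By Taylor's formula there is therefore one $j$ such that, for all coordinates $g:\Omega\to\D$ and all $0<t<t_j$,
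\begin{equation}\label{E:osc}
|u(t)-u(t_j)|\leq t_j|u'(t_j)|+t_j^2|u''(t_j)|+I(0,t_j)\leq1/2 .
\end{equation}
Let $f:\Omega\to\B^2$ be injective and holomorphic, and suppose that $f(0,-t)$ accumulates at a point $e\in b\B^2$ as $t\to0$. Compose $\langle f,e\rangle$ with an automorphism of $\D$ to obtain a coordinate $g$ with $u(t_j)=0$. Then $\limsup_{t\to0}|u(t)|=1$, which contradicts \eqref{E:osc}. \epf

\section{Remarks on sharpness}

The regularity in Theorems \ref{T:smooth} and \ref{T:finite} is limited by known examples. In case (P) of Theorem \ref{T:smooth}, the map cannot always be holomorphic near $\Ob$, because worm domains have strongly pseudoconvex points which are not peak points for $\mathcal O(\Ob)$ \cite{DF77}. In Theorem \ref{T:finite}, the map cannot always be $\C^1$ near $p$, because Forn\ae ss \cite{Fo} found a point of type $6$ in $\Cp^2$ without a local $\C^1$ peak function.

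We do not settle the case of points of finite type in $\Cp^n$, $n\geq3$, which have no support function and at which the Levi form has two or more zero eigenvalues. A positive answer for all such points would imply that every point of finite type is a peak point. To our knowledge that question is still open (see \cite{Noell}).

\begin{thebibliography}{99}
\bibitem{AGK} T. Ahn, H. Gaussier and K.-T. Kim, \emph{Bergman and Carath\'eodory metrics of the Kohn--Nirenberg domains}, arXiv:1406.3406.
\bibitem{BF} E. Bedford and J. E. Forn\ae ss, \emph{A construction of peak functions on weakly pseudoconvex domains}, Ann. of Math. 107 (1978).
\bibitem{BFW} F. Bracci, J. E. Forn\ae ss and E. F. Wold, \emph{Comparison of invariant metrics and distances on strongly pseudoconvex domains and worm domains}, Math. Z. 292 (2019); arXiv:1710.04192.
\bibitem{DeFW} F. Deng, J. E. Forn\ae ss and E. F. Wold, \emph{Exposing boundary points of strongly pseudoconvex subvarieties in complex spaces}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1607.02755.
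\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{DF77} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977).
\bibitem{DF99} K. Diederich and J. E. Forn\ae ss, \emph{Support functions for convex domains of finite type}, Math. Z. 230 (1999).
\bibitem{DFW} K. Diederich, J. E. Forn\ae ss and E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014); arXiv:1303.1976.
\bibitem{Ed} A. Edigarian, \emph{Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample}, arXiv:2610.28833.
\bibitem{Fo} J. E. Forn\ae ss, \emph{Peak points on weakly pseudoconvex domains}, Math. Ann. 227 (1977).
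\bibitem{FL} F. Forstneri\v c and E. L\o w, \emph{Global holomorphic equivalence of smooth submanifolds in $\Cp^n$}, Indiana Univ. Math. J. 46 (1997).
\bibitem{FR} F. Forstneri\v c and J.-P. Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\Cp^n$}, Invent. Math. 112 (1993).
\bibitem{FW} F. Forstneri\v c and E. F. Wold, \emph{Bordered Riemann surfaces in $\Cp^2$}, J. Math. Pures Appl. 91 (2009).
\bibitem{Gam} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.
\bibitem{Kohn} J. J. Kohn, \emph{Methods of partial differential equations in complex analysis}, Proc. Sympos. Pure Math. 30, Part 1 (1977).
\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{A pseudo-convex domain not admitting a holomorphic support function}, Math. Ann. 201 (1973).
\bibitem{NV} N. Nikolov and K. Verma, \emph{On the squeezing function and Fridman invariants}, arXiv:1810.10739.
\bibitem{Noell} A. Noell, \emph{Peak points for pseudoconvex domains: a survey}, arXiv:0710.0868.
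\bibitem{Qin} X. Qin, \emph{Normal limits of the squeezing function and strict pseudoconvexity}, arXiv:2611.16703.
\bibitem{Sib} N. Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\db u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. 62 (1980).
\bibitem{Yu} J. Yu, \emph{Nonexistence of continuous peaking functions}, arXiv:math/9511211.
\end{thebibliography}

\end{document}
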